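\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[linktocpage]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\def\Si{\Sigma}
\def\si{\sigma}
\def\la{\lambda}
\def\al{\alpha}
\def\ra{\rightarrow}
\def\del{\overline\partial}
\def\R{\mathbb R}
\def\cx{\mathbb C}
\def\P{\mathbb P}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\F{\mathcal F}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\N{\mathcal N}
\def\O{\mathcal O}
\def\cP{\mathcal P}
\def\T{\mathcal T}
\def\X{\mathcal X}
\def\mo{\mathfrak o}
\def\wt#1{\widetilde{#1}}
\def\wh#1{\widehat{#1}}
\def\ov#1{\overline{#1}}
\def\vir{\mathrm{vir}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\br}{br}
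\DeclareMathOperator{\spe}{sp}

\title[A cut-and-paste proof of the splitting formula]{A cut-and-paste proof of the splitting formula for the local real Gromov-Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Georgieva-Ionel splitting formula for the local real Gromov-Witten invariants of curves. We show that the integrand defining these invariants is supported on maps whose moving branch points all lie in a few small disks. Such maps can be cut and pasted like ordinary coverings, so the gluing analysis of the symplectic sum formula is not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Many structural results in Gromov-Witten theory rest on a rule for cutting the target. For the local real Gromov-Witten invariants of curves, such a rule was established by Georgieva and Ionel in \cite{GI2}. It underlies their Klein TQFT and their proof of the local real Gopakumar-Vafa formula \cite{GI1}. This article gives a simpler proof of it.

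\medskip

Let $(\Si,c)$ be a symmetric curve, that is, a possibly disconnected closed Riemann surface with an anti-holomorphic involution. Let $V\subset\Si$ consist of $r$ conjugate pairs of marked points, and let $\vec\mu=(\mu^1,\dots,\mu^r)$ be partitions of $d$. The space $\ov{\mathcal M}{}^\R_{d,\chi,\vec\mu}(\Si,V)$ parametrizes real relative stable maps of degree $d$ and Euler characteristic $\chi$, with ordered contact points of profile $\vec\mu$. Domains may be disconnected, but no connected component is contracted. A twisted orientation $\mo$ gives this space a virtual fundamental class (VFC) of even real dimension $b$. The \textsf{local RGW invariants} of a line bundle $L\ra\Si$ are
\begin{equation}\label{def.rgw}
RGW^{c,\mo}_{d,\chi}(\Si,L)_{\vec\mu}=\frac1{|\Aut(\vec\mu)|}\int_{[\ov{\mathcal M}{}^\R_{d,\chi,\vec\mu}(\Si,V)]^{\vir,\mo}}c_{b/2}(-\Ind L),
\end{equation}
where $\Ind L$ is the index bundle of the operators $\del_{f^*L}$.

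Now let $\Si_0$ be a marked symmetric curve whose only singularities are two conjugate nodes $x^\pm$. Write $\F=\cup_s\Si_s$ for the family which smooths them (see \S\ref{S.family}) and $\wt\Si$ for the normalization, on which the preimages of the nodes are also marked. Data on $\F$ pull back to $\Si_s$ and to $\wt\Si$; we indicate this by a subscript $s$ and by a tilde.

\begin{theorem}[RGW Splitting Theorem, {\cite[Theorem 0.1]{GI2}}]\label{T.main}
For every complex line bundle $L$ and twisted orientation $\mo$ on $\F$, every $s\ne0$, and all $d$, $\chi$, $\vec\mu$,
\begin{equation}\label{split}
RGW^{c_s,\mo_s}_{d,\chi}(\Si_s,L_s)_{\vec\mu}=\sum_{\la\vdash d}\zeta(\la)\,RGW^{\wt c,\wt\mo}_{d,\chi+4\ell(\la)}(\wt\Si,\wt L)_{\vec\mu,\la,\la}.
\end{equation}
Here $\ell(\la)$ is the number of parts of $\la$ and $\zeta(\la)=|\Aut(\la)|\prod_i\la_i$.
\end{theorem}

The complex counterpart of \eqref{split} is due to Bryan and Pandharipande \cite{BP}. The proof in \cite{GI2} follows the pattern of \cite{LR,Li,IP1}: it splits the whole VFC, inside a family of moduli spaces that includes maps to the nodal curve $\Si_0$. This takes transversality for rubber components over the nodes, linearizations in weighted Sobolev spaces, and the gluing theorem of \cite{IP1}.

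We use none of these in comparing the two sides of \eqref{split}. The reason is that the integrand keeps the branch points away from the necks of $\Si_s$. This follows from a statement about ordinary stable maps which, to our knowledge, is new.

\begin{theorem}[Support Theorem]\label{T.support}
Let $X$ be the moduli stack of unmarked stable maps to $\P^1$ of a fixed degree and Euler characteristic, nonconstant on each connected component, and let $W=\Ind\O-\Ind\O(-1)$. For $j\ge1$, the class $\ch_j(W)\in H^{2j}(X;\mathbb Q)$ vanishes on the open set of maps whose branch divisor has multiplicity less than $j$ at $\infty$.
\end{theorem}

Theorem \ref{T.main} is deduced as follows. On a real moduli space the Hodge classes vanish, so the integrand is a polynomial of degree $b/2$ in pullbacks of the classes $\ch_j(W)$. By Theorem \ref{T.support} it is supported on maps with at least $b/2$ branch points in prescribed small disks. Their conjugates account for all the other moving branch points. These maps are unramified over the necks, where they can be cut and pasted explicitly, and counting the ways to do so gives $\zeta(\la)$. To see that cutting respects the virtual counts, we perturb the equation only over the disks and interpolate between a perturbation for $\Si_s$ and one for $\wt\Si$. Both targets stay fixed and smooth during the interpolation, and no rubber components or real nodes occur.

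From \cite{GI2} we take the definition of \eqref{def.rgw}, that is, the VFC of a smooth target and its orientation. The other main inputs are the branch morphism \cite{FP}, Mumford's relation \cite{Mu}, Deligne's theory of weights \cite{De}, and a sign on the real Deligne-Mumford space computed by Georgieva and Zinger \cite{GZ2}, which \cite{GI2} also uses. We do not reprove the identity between VFCs \cite[Theorem 0.2]{GI2} through which the original argument passes.

Several of the ideas have precedents. Cutting and pasting coverings is the classical proof of the degeneration formula for Hurwitz numbers; Guidoni \cite{Gu} treats their signed real version. Fantechi and Pandharipande \cite{FP} obtain Hurwitz numbers by concentrating an integral on a fiber of the branch morphism, and Okounkov and Pandharipande \cite{OP} show, using degeneration, that stationary insertions act as ramification conditions. Vanishing theorems are derived from counts of branch points in \cite{Io,GV}. Mumford's relation is used to remove Hodge classes from the local theory in \cite{BP,GI1}. The local nature of deformations of maps to a curve appears in \cite{Va}, and compactly supported classes on open parts of moduli spaces are central to \cite{Pa}. Adding two perturbations in order to compare them is a standard device. The sign computation in Lemma \ref{L.sign} is that of \cite[\S7.3]{GI2}.

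\medskip

\noindent{\bf Outline of paper.} Section \ref{S.back} fixes the definitions. Theorem \ref{T.support} is proved in Section \ref{S.support} and applied to the integrand in Section \ref{S.cut}. Section \ref{S.perturb} sets up the interpolating equation, Section \ref{S.orient} compares its two orientations, and Section \ref{S.proof} completes the proof of Theorem \ref{T.main}.

\section{Background and notation}\label{S.back}

Cohomology is \v Cech cohomology with rational coefficients, and $H^*_c$ denotes compact supports. In degrees of coverings and in integrals over orbifolds, an object has the usual weight $1/|\Aut|$. The real structure on a domain is denoted $\si$.

\subsection{Branch divisors}\label{S.branch}
Let $f:C\ra\Si$ be a stable map to a smooth curve, nonconstant on each connected component. By \cite[Theorem 1 and (5)]{FP}, the formula
\begin{equation}\label{br}
\br(f)=\sum_{C'}\br(f|_{C'})+\sum_{C''}(2g(C'')-2)\,[f(C'')]+2f_*(\text{nodes})
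\end{equation}
defines a morphism from the moduli stack to a symmetric power of $\Si$. Here $C'$ and $C''$ run over the noncontracted and the contracted components of the normalization. Share the weight of each node equally between its two branches. By stability every $C''$ then contributes positively. So $\br(f)\ge\br(f|_{C'})$ for each $C'$, and $f$ is an unramified covering off $\br(f)$. Moreover,
\begin{equation}\label{ghost}
\br(f)\text{ has multiplicity at least }\max(2g(C''),1)\text{ at }f(C''),
\end{equation}
because $C''$ contributes at least $2g(C'')-1$ and some node over $f(C'')$ has a branch on a noncontracted component.

The target of a relative stable map is $\Si$ with chains of rubber spheres inserted at $V$. We define $\br(f)$ by \eqref{br}, omitting the nodes and marked points of this target. By the Riemann-Hurwitz formula its degree is the virtual dimension
\[
b=d\chi(\Si)-\chi-2\sum_i\big(d-\ell(\mu^i)\big).
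\]
It meets every rubber sphere, by stability, and it is invariant under conjugation if $f$ is real.

\subsection{The VFC}\label{S.vfc}
Until \S\ref{S.unmarked} we assume that
\begin{equation}\label{marked}
\text{every rational component of the target has a marked point.}
\end{equation}
In this case the VFC is defined in \cite[\S\S3--4]{GI2} by means of real Ruan-Tian perturbations \cite{Zi}. These live on $\C\times\Si$, where $\C$ is the universal curve over a finite cover of the real Deligne-Mumford space. A perturbation $\nu$ is a real fiberwise $(0,1)$-form with values in $T\Si$ that vanishes near the special points of the fibers. It also satisfies a condition along $V$, which is automatic if $\nu$ vanishes near $V$. An element of the perturbed moduli space $M_\nu$ includes a map $\varphi$ identifying the stabilized domain with a fiber of $\C$, and it solves
\[
\del f=\nu(\varphi,f).
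\]
The right side is zero on components which stabilization collapses or discards. The cover of the Deligne-Mumford space is unramified along each stratum. As is customary, we suppress such covers from the notation and divide all counts by their degrees.

The spaces $M_\nu$ form a proper family, and their VFCs are characterized by two properties \cite[\S4]{IP2}:
\begin{enumerate}[(V1)]
\item the VFCs at the two ends of a path of perturbations are homologous in the family over that path;
\item for generic $\nu$, the VFC restricts to the fundamental class of the top stratum, which consists of the maps from smooth curves to $\Si$.
\end{enumerate}
The orientation of the top stratum is recalled in Section \ref{S.orient}. Call a solution \textsf{regular} if the linearization along its stratum is onto. Near a compact set of regular points of the top stratum the family is a product, by the implicit function theorem. So (V1) and (V2) imply:
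\begin{enumerate}[(V1)]\setcounter{enumi}{2}
\item for every $\nu$, the VFC restricts to the fundamental class of the regular part of the top stratum.
\end{enumerate}

\subsection{The family of targets}\label{S.family}
The curve $\Si_s$ is obtained from $\Si_0$ by replacing a neighborhood $\{w_1w_2=0\}$ of $x^+$ with the \textsf{neck} $\{w_1w_2=s\}$, where $|w_1|,|w_2|\le1$, and making the conjugate replacement at $x^-$. The complement $\Si^\circ$ of the necks contains $V$ and is common to all the $\Si_s$ and to $\wt\Si$.

Fix $s\ne0$ and put $\Si=\Si_s$. If $\Si$ satisfies \eqref{marked}, so does $\wt\Si$. Write $M$ and $\wt M_\la$ for the moduli spaces on the two sides of \eqref{split}. They have the same virtual dimension $b=2n$. We assume $d\ge1$ and $n\ge0$, since otherwise there is no map with nonempty domain.

On each component of $\wt\Si$ choose a coordinate disk $\{|w|\le3\}\subset\Si^\circ\setminus V$, so that these disks and their conjugates are pairwise disjoint. Let $D^+_k$ be the union of the disks $\{|w|<k\}$, and set
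\[
D^+=D^+_1,\qquad D=D^+\cup c(D^+).
\]

\section{Proof of the Support Theorem \ref{T.support}}\label{S.support}

We need two classical facts. The first concerns the Hodge bundle $\mathbb E$ of a family of nodal curves of genus $g$. Mumford's relation \cite[\S5]{Mu} says that its Chern polynomial satisfies $c(t)c(-t)=1$. Equivalently, $\ch_k(\mathbb E)=0$ for even $k>0$. It also shows that $\sum_{k\ge1}(-1)^{k-1}k!\ch_k(\mathbb E)t^{k-1}=c'(t)/c(t)=c'(t)c(-t)$ has degree less than $2g$. Hence
\begin{equation}\label{mumford}
\ch_k(\mathbb E)=0\quad\text{for }k\ge\max(2g,1).
\end{equation}

For the second, let $Y$ be a proper Deligne-Mumford stack with projective coarse space, and let $Y'\ra Y$ be a surjection from a smooth projective scheme. The kernel of $H^{2j}(Y)\ra H^{2j}(Y')$ is the part of weight less than $2j$ \cite[Proposition 8.2.5]{De}. That part meets $F^j\cap\ov F{}^j$ trivially, while the class $\ch_j$ of an algebraic vector bundle is rational and lies in $F^j$ \cite[\S9.1]{De}. So $\ch_j$ of a difference of algebraic bundles, such as $W$, vanishes on $Y$ as soon as it vanishes on $Y'$.

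\begin{proof}[Proof of Theorem \ref{T.support}]
Branch points are counted with multiplicity. Let $Y\subset X$ be the closed substack of maps with fewer than $j$ branch points in $\P^1\setminus\{0\}$.

\smallskip
\textsc{Step 1. Reduction to $Y$.} Suppose that $\ch_j(W)$ vanishes on $Y$, hence on a neighborhood of $Y$. The maps with fewer than $j$ branch points in $\{\delta<|w|\le\infty\}$ form compact sets $Y_\delta$, which decrease to $Y$ as $\delta\ra0$. So $\ch_j(W)$ vanishes on $Y_\delta$ for some $\delta>0$. A compact subset of the open set in the theorem lies in $Y_R$ for some large $R$. The homotopy $f\mapsto\varepsilon f$, with $\varepsilon$ decreasing from $1$ to $\delta/R$, carries it into $Y_\delta$. Thus $\ch_j(W)$ pairs to zero with every cycle in that open set, and so vanishes there.

\smallskip
\textsc{Step 2. Vanishing on $Y$.} Each irreducible component of $Y$ lies in the image of the finite gluing morphism given by the dual graph of its general point. By Chow's lemma and resolution of singularities, it is the image of a smooth connected projective variety $Y'$ over which the universal map is glued, along sections, from families $f_v$ of pointed stable maps with smooth connected general domain. It suffices to show that $\ch_j(W)$ vanishes on each such $Y'$.

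Let $h=\ch(\O-\O(-1))$ be the point class of $\P^1$, let $W_v$ be the analogue of $W$ for $f_v$, and let $x_e:Y'\ra\P^1$ be the images of the gluing nodes. The normalization sequence gives
\[
\ch(W)=\sum_v\ch(W_v)-\sum_ex_e^*h.
\]
We check that every term vanishes in degree $2j$.

A node can contribute only if $j=1$. In that case all branch points are at $0$, so $x_e$ is constant and $x_e^*h=0$.

If $f_v$ is contracted, with genus $g$ and image $x_v:Y'\ra\P^1$, then $\ch(W_v)=x_v^*h\cdot(1-\ch(\mathbb E^\vee))$. This is zero if $x_v\equiv0$. Otherwise \eqref{ghost} gives $j-1\ge\max(2g,1)$, and $\ch_j(W_v)=0$ by \eqref{mumford}.

If $f_v$ is not contracted, forget its marked points and stabilize. This does not change $W_v$, which is therefore pulled back from the image of $Y'$ in a moduli stack of unmarked maps. The general point of that image is a smooth branched covering with fewer than $j$ branch points away from $0$. Only finitely many coverings have a given degree and branch locus. So the image has complex dimension less than $j$, and $\ch_j(W_v)=0$.
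\end{proof}

\section{Cutting maps and localizing the integrand}\label{S.cut}

\subsection{Confined maps}
We consider real maps to $\Si$, smooth on each irreducible component, with the same discrete data as the elements of $M$. The same terminology applies to $\wt\Si$ and $\wt M_\la$.

\begin{defn}\label{D.confined}
A map $f:C\ra\Si$ is \textsf{confined} if
\begin{enumerate}[(i)]
\item over $\Si\setminus D$ it is a holomorphic branched covering, with no nodes and no critical points other than the contact points;
\item no connected component is mapped into $D$, and each irreducible component mapped into $D$ is stable.
\end{enumerate}
\end{defn}

The confined holomorphic maps form open sets $U\subset M$ and $\wt U_\la\subset\wt M_\la$. By \S\ref{S.branch}, they are exactly the maps for which $\br(f)$ lies in $D$.

Over the neck at $x^+$, the domain of a confined map consists of annuli. Their degrees form a partition $\la$ of $d$, the \textsf{type} of the map, so that $U=\bigsqcup_\la U_\la$. A \textsf{labelling} is an ordering of the annuli in which the $i$-th has degree $\la_i$. On that annulus the map has the form
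\begin{equation}\label{neck}
\{z_1z_2=\tau_i\}\ra\{w_1w_2=s\},\qquad (w_1,w_2)=(z_1^{\la_i},z_2^{\la_i}),\qquad\tau_i^{\la_i}=s.
\end{equation}
For $t\in[0,1]$, replace $\tau_i$ by $t^{1/\la_i}\tau_i$, do the same on the conjugate annuli, and leave the rest of $f$ alone. This gives real maps $f_t:C_t\ra\Si_{ts}$ with $f_1=f$. Normalizing the $2\ell(\la)$ new nodes of $C_0$ gives a confined map
\[
\wt f:\wt C\ra\wt\Si
\]
of Euler characteristic $\chi+4\ell(\la)$ and profile $(\vec\mu,\la,\la)$, which we call the \textsf{cut} of $f$.

Conversely, given $\wt f$, fix coordinates $z_1,z_2$ as in \eqref{neck} at its $i$-th contact points over the two preimages of $x^+$. A labelled map with cut $\wt f$ is then the same as a choice of the roots $\tau_i$. So the labelled maps form a space $\wh U_\la$ with two finite coverings
\begin{equation}\label{covers}
U_\la\xleftarrow{\ q\ }\wh U_\la\xrightarrow{\ \wt q\ }\wt U_\la,\qquad\deg q=|\Aut(\la)|,\qquad\deg\wt q=\prod_i\la_i.
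\end{equation}

\subsection{The integrand}

\begin{prop}\label{P.local}
The classes $c_n(-\Ind L_s)$ on $M$ and $c_n(-\Ind\wt L)$ on $\wt M_\la$ are the images of classes
\[
\sum_\la\al_\la\in\bigoplus_\la H^b_c(U_\la)\qquad\text{and}\qquad\wt\al_\la\in H^b_c(\wt U_\la)
\]
which satisfy $q^*\al_\la=\wt q^{\,*}\wt\al_\la$.
\end{prop}

\begin{proof}
Choose pairwise disjoint finite sets $P_1,Q_1,\dots,P_n,Q_n\subset D^+$, each with many points on every component of $\wt\Si$, so that $P_i-Q_i$ has the same degree as $\wt L$ on every component. Let $P$ be any of these $2n$ sets. Since it is large, $H^1(\Si_{ts},\O(P-p))=0$ for all $p\in P$ and $t\in[0,1]$. Hence the spaces $H^0(\Si_{ts},\O(P))$ form a vector bundle over $[0,1]$, in which the functions with no pole at $p$ have real codimension two. A generic section is a continuous family of meromorphic functions $\phi_t:\Si_{ts}\ra\P^1$ with polar divisor exactly $P$.

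Let $X_P$ be the stack in Theorem \ref{T.support} for degree $d|P|$ and Euler characteristic $\chi$. There are continuous maps $\rho_P$ to $X_P$ from each of the spaces
\begin{equation}\label{three}
M,\qquad\wh U_\la\times[0,1],\qquad\wt M_\la.
\end{equation}
On $M$, collapse the rubber and compose with $\phi_1$. On $\wh U_\la\times[0,1]$, take $\phi_t\circ f_t$. On $\wt M_\la$, collapse the rubber, identify corresponding contact points over the preimages of $x^\pm$, and compose with $\phi_0$. In each case, finish by forgetting the marked points and stabilizing. The middle map restricts to $\rho_P\circ q$ at $t=1$ and to $\rho_P\circ\wt q$ at $t=0$. Since the poles are simple, the multiplicity of $\br(\rho_P(f))$ at $\infty$ is the degree of $\br(f)$ on $P$.

On a real moduli space, $\eta\mapsto\ov{\si^*\eta}$ identifies $\mathbb E$ with its conjugate bundle, so its odd Chern characters vanish. The even ones of positive degree vanish by Mumford's relation. As $\Ind\O+\mathbb E^\vee$ is flat, $\ch_j(\Ind\O)=0$ for $j\ge1$. Next, in the topological $K$-theory of $\Si$ or $\wt\Si$ we have $L=\O-\O(-P_i)+\O(-Q_i)$, because ranks and degrees agree. Since $\rho_P^*W=\Ind\O-\Ind\O(-P)$, it follows that on $M$ and on $\wt M_\la$
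\begin{equation}\label{chL}
\ch_j(\Ind L)=\rho_{P_i}^*\ch_j(W)-\rho_{Q_i}^*\ch_j(W)\qquad\text{for all $i$ and all $j\ge1$.}
\end{equation}

By Theorem \ref{T.support}, $\ch_j(W)$ lifts to a class $\omega_{P,j}$ on $X_P$ with support in the closed set where the multiplicity at $\infty$ is at least $j$. On the product of the $2n$ stacks $X_P$, put
\[
\omega=\sum_{k=0}^n\frac1{k!}\sum_{\substack{j_1+\dots+j_k=n\\ j_i\ge1}}\ \prod_{i=1}^k(-1)^{j_i}(j_i-1)!\,\big(\omega_{P_i,j_i}-\omega_{Q_i,j_i}\big).
\]
The factors of each monomial come from different stacks. So $\omega$ is a class with support in the set where the multiplicities at $\infty$ add up to at least $n$. By \eqref{chL} and the identity $c(-F)=\exp\sum_{j\ge1}(-1)^j(j-1)!\ch_j(F)$, its pullbacks to $M$ and $\wt M_\la$ are lifts of the integrands.

On each space in \eqref{three}, the pullback of $\omega$ is supported on the maps with at least $n$ branch points in $\bigcup_i(P_i\cup Q_i)\subset D^+$. Such a map has as many branch points in $c(D^+)$, and it has only $2n$ in all, so it is confined. These supports are compact, since $M$ and $\wt M_\la$ are compact and $q$ is proper. This defines $\al_\la$ and $\wt\al_\la$, together with a class in $H^b_c(\wh U_\la\times[0,1])$ that restricts to $q^*\al_\la$ at one end and to $\wt q^{\,*}\wt\al_\la$ at the other.
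\end{proof}

\section{Perturbations and transversality}\label{S.perturb}

The maps $f$ and $\wt f$ have different domains, so a Ruan-Tian perturbation for one is not a Ruan-Tian perturbation for the other. We therefore use both kinds at once. In this section and the next, $\la$ is fixed.

\subsection{The interpolating equation}
Let $\C^\circ\subset\C$ be the complement of a closed invariant neighborhood of the special points, so small that $\C^\circ$ meets every irreducible component of every fiber. Let $\cP$ be a separable Banach space of smooth perturbations for $\Si$ that vanish to infinite order outside $\C^\circ\times D$, chosen $C^0$-dense among all such perturbations (for instance, using Floer's norm). Define $\wt\C^\circ$ and $\wt\cP$ in the same way for $\wt\Si$.

By \eqref{marked}, an irreducible component of the domain of a confined map has positive genus or a marked point, unless it is mapped into $D$ and hence stable. So each component carrying a node satisfies $2g-2+\#\{\text{special points}\}\ge0$. Consequently stabilization leaves the stable components intact, and $\varphi$ sends nodes and collapsed components to special points.

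Let $\N\ra\cP\times\wt\cP$ be the following family, with the Gromov topology. A point of the fiber $\N_{\nu,\wt\nu}$ is a labelled confined map $f$ of type $\la$, together with maps $\varphi$ for $C$ and $\wt\varphi$ for $\wt C$ as in \S\ref{S.vfc}, such that
\begin{equation}\label{mixed}
\del f=\nu(\varphi,f)+\wt\nu(\wt\varphi,f)\qquad\text{on }f^{-1}(D).
\end{equation}
This makes sense because $f^{-1}(D)$ is part of both $C$ and $\wt C$. The central fiber is $\wh U_\la$. Let $U_{\la,\nu}$ and $\wt U_{\la,\wt\nu}$ be the open sets of confined maps (of type $\la$) in the perturbed moduli spaces of $\Si$ and $\wt\Si$. As in \eqref{covers}, there are coverings
\begin{equation}\label{covers.nu}
q:\N_{\nu,0}\ra U_{\la,\nu},\qquad\wt q:\N_{0,\wt\nu}\ra\wt U_{\la,\wt\nu}
\end{equation}
of degrees $|\Aut(\la)|$ and $\prod_i\la_i$.

\begin{lemma}\label{L.compact}
The space $\N$ is an open subset of a family that is proper over $\cP\times\wt\cP$.
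\end{lemma}

\begin{proof}
Define the larger family by replacing $D$ with $\ov D$ in Definition \ref{D.confined}. Take a sequence $f_k:C_k\ra\Si$ in it with convergent parameters; we pass to subsequences freely. There are finitely many possibilities for the labelled covering $A=f_k^{-1}(\Si\setminus\ov D)$, so we may assume it is independent of $k$. Add conjugate pairs of marked points to $A$, with at least three points on each component. The curves $C_k$ become stable, so they converge to a stable curve $C$.

With the special points removed, the inclusions $A\subset C_k$ do not increase hyperbolic distances. No component of $A$ escapes into a thin part, since each contains loops around distinct punctures. Hence the inclusions converge, and by Hurwitz's theorem the limit is an embedding $A\subset C$. Cutting takes place inside $A$, so the $\wt C_k$ also converge, and so do $\varphi_k$ and $\wt\varphi_k$.

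Over $D_3^+$ the $f_k$ are bounded functions. By \eqref{mixed} and elliptic estimates they converge smoothly away from the nodes of $C$. Near these nodes they are holomorphic, and their Laurent expansions show that they converge uniformly to a function continuous at the nodes. The limit sends $C\setminus A$ into $\ov D$, so it belongs to the larger family.
\end{proof}

\subsection{Linearizations}\label{S.lin}
Fix a point of $\N$, with map $f$, and put
\[
S=f^{-1}\big(\ov{D_3^+}\big),\qquad K=f^{-1}\big(\ov{D_2^+}\big),\qquad O=f^{-1}(D^+)\cap\varphi^{-1}(\C^\circ).
\]
Define $\wt O$ likewise using $\wt\varphi$. The set $S\setminus K$ is a union of annuli, and we regard $f|_S$ as a function. Fix $p>2$ and consider the following spaces on the bordered curve $S$:
\begin{itemize}
\item $\A^0$, the $W^{1,p}$ functions which are continuous at the nodes and holomorphic off $K$;
\item $\A^1$, the $L^p$ forms of type $(0,1)$ which vanish off $K$;
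\item $\cH$, the holomorphic vector fields of class $W^{1,p}$ which vanish at the nodes.
\end{itemize}

A function $u\in\A^0$ close to $f|_S$ is an unramified covering near the circles $|w|=5/2$. It can therefore be used to reattach the inner part of $S$, and its conjugate, to the rest of $C$. The result is a nearby real map from a nearby curve, and so we get a map $\varphi_u$ from $K$ to $\C$. Reattaching to the rest of $\wt C$ gives $\wt\varphi_u$. Equation \eqref{mixed} becomes $\Psi(u)=0$, where
\[
\Psi(u)=\del u-\nu(\varphi_u,u)-\wt\nu(\wt\varphi_u,u)\in\A^1.
\]
If the attaching maps along $S$ and $\si S$ vary independently, the curves form a holomorphic family, whose classifying map is holomorphic. Hence $\varphi_u$ and $\wt\varphi_u$, as $C^1$ maps on $K$, depend smoothly on the restriction of $u$ to compact annuli in the interior of $S\setminus K$. This restriction is a compact operator by Montel's theorem. So $\Psi$ is smooth, and its derivative $\cL:\A^0\ra\A^1$ at $f|_S$ has the first of the following two properties.
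\begin{enumerate}[(L1)]
\item $\cL-\del$ is compact and its values vanish outside $O\cup\wt O$. They vanish outside $O$ if $\wt\nu=0$, and outside $\wt O$ if $\nu=0$.
\item $\cL(df(v))=0$ for all $v\in\cH$.
\end{enumerate}
For (L2), note that $\Psi(u)$ depends only on the restriction of $u$ to a compact subset of the interior of $S$. There $v$ has a flow for short time, and composing $f$ with this flow merely reparametrizes the solution.

We now relate $\cL$ to the usual charts on the strata. Let $\T$ be the tangent bundle of the target twisted down by its marked points, and let $E=f^*\T$; on $S$ this is the trivial holomorphic bundle. Let $T$ be the tangent bundle of the normalization of $C$, twisted down by the special points. Off $K\cup\si K$ the map $df:T\ra E$ is a holomorphic isomorphism, also at the contact points.

We may assume that $C$ and $\wt C$ are stable. Indeed, charts and orientations at an unstable domain are defined by marking the preimages of some fixed conjugate pairs of points, which we take in $\Si^\circ$ away from the disks. This twists $T$ and $E$ by the same divisor, on $C$ and $\wt C$ alike, and we keep the same notation.

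A chart consists of pairs $(j,f')$, with $j$ in a slice of complex structures. The moduli of the closed components of $S$ form a finite-dimensional parameter, common to $C$ and $\wt C$, on which $\Psi$ depends smoothly; we omit it from the notation. On the other components we represent $H^1(T)^\R$ by a space $B$ of Beltrami differentials supported away from $S\cup\si S$. This is possible by Serre duality and unique continuation. The complement of $K\cup\si K$ has no closed components, so $\del$ is surjective on it. Hence the pairs $(j,f')$ which are holomorphic there, with the required contact orders, form a Banach manifold. Its tangent space is
\[
\X=\big\{(\xi,h)\in W^{1,p}(E)^\R\oplus B\ :\ \del\xi=df\circ h\ \text{ off }K\cup\si K\big\}.
\]
Inside this manifold the stratum is the zero set of $\Psi(f'|_S)$. The same construction for $\wt f$ gives a second chart, with tangent space $\wt\X$.

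\begin{lemma}\label{L.slice}
Let $a:TS\ra\cx$ be a smooth real-linear bundle map equal to $df$ off $K$. Then $((\xi,h),v)\mapsto\xi|_S+av$ is an isomorphism $\X\oplus\cH\ra\A^0$. The same holds for $\wt\X$.
\end{lemma}

\begin{proof}
Given $u\in\A^0$, extend $df^{-1}u$ from $S\setminus K$ to an invariant section $v_0$ of $T$ over the complement of $K\cup\si K$. The form $\del v_0$ vanishes on $S\setminus K$ and extends by zero to $C$. By the choice of $B$ it equals $\del v+h$, with $v$ a global invariant section of $T$ and $h\in B$. Then $v|_S\in\cH$. Let $\xi$ be the invariant section equal to $u-av$ on $S$ and to $df(v_0-v)$ off $K\cup\si K$. Then $(\xi,h)\in\X$ and $\xi|_S+av=u$.

Conversely, if $\xi|_S+av=0$, then $df^{-1}\xi$ and $-v$ patch to a global invariant section of $T$ whose $\del$ is $h$. So $h=0$, and the section vanishes because $C$ is stable.
\end{proof}

Thus $\X$ and $\wt\X$ are two complements of $a\cH$ in $\A^0$. Let $\Pi_a:\X\ra\wt\X$ be the projection along $a\cH$. The linearizations in the two charts are $\cL|_\X$ and $\cL|_{\wt\X}$. By (L2) they correspond under $\Pi_{df}$, so regularity means the same in both. By (L1), $\cL|_\X$ is a compact perturbation of $\del|_\X$, which has the same kernel and cokernel as the operator
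\begin{equation}\label{closed}
(\xi,h)\mapsto\del\xi-df\circ h
\end{equation}
on the closed curve $C$. So the linearization is Fredholm. By the Riemann-Roch theorem its index along a stratum with $k$ nodes is $b-k$. Since the nodes lie over $D$, they come in conjugate pairs, and every nodal stratum has index at most $b-2$.

\subsection{Transversality}

\begin{lemma}\label{L.transv}
Every stratum of $\N$ is cut transversally over each of the parameter spaces $\cP\times0$, $0\times\wt\cP$ and $\cP\times\wt\cP$.
\end{lemma}

\begin{proof}
Consider $\cP\times0$. The image of the universal linearization contains $\cL(\X)$, so it is closed. Moreover $\cL(\X)=\cL(\A^0)$, by (L2) and Lemma \ref{L.slice}. Let $\eta\in(\A^1)^\vee$ annihilate the image. Since $\varphi$ embeds $O\sqcup\si O$ in a fiber of $\C$, the variations of $\nu$ are dense among the forms vanishing outside $O$. So $\eta$ vanishes on $O$, and by (L1) it annihilates $\del\A^0$.

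On a component of $S$ with boundary, every form is $\del$ of a function that vanishes at the nodes; hence $\eta=0$ there. On a closed component of $S$, the form $\eta$ is holomorphic away from the nodes. Such a component is stable and therefore meets $O$, so again $\eta=0$. The other two cases are the same, with $\wt O$ or $O\cup\wt O$ in place of $O$.
\end{proof}

\section{Orientations}\label{S.orient}

In this section $C$ is smooth. For a Real bundle $F$ over a symmetric curve, write $\det(F)$ for the determinant line of $\del$ on invariant sections. Only orientations matter, so we do not distinguish a real line from its dual.

\subsection{Orienting the moduli spaces}
The determinant line of \eqref{closed} is $\det(E)\otimes\det(T)$. In \cite[\S7]{GI2} it is oriented by multiplying two orientations.
\begin{enumerate}[(O1)]
\item The line $\det(T)\otimes\det(\cx)$ has the canonical orientation of \cite[(3.1)]{GZ1}, where $H^1(T)^\R$ is the tangent space of the real Deligne-Mumford space.
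\item The line $\det(E)\otimes\det(\cx)$ is oriented by $\mo$, as follows.
\end{enumerate}
A \textsf{twisted orientation} consists of a complex line bundle $\Theta$ and, for the Real bundle $G=\T\oplus\Theta\oplus c^*\ov\Theta$, a homotopy class of Real trivializations of $\Lambda^3G$ and a compatible spin structure on the real part of $G$. Up to homotopy, exactly one Real trivialization of $f^*G$ induces these data (\cite[Proposition 5.2]{GZ1}, \cite[Appendix]{GI1}). It gives an isomorphism
\begin{equation}\label{twisted}
\det(E)\otimes\det\big(f^*(\Theta\oplus c^*\ov\Theta)\big)\cong\det(\cx)^{\otimes3}.
\end{equation}
Invariant sections of $f^*(\Theta\oplus c^*\ov\Theta)$ are the same as sections of $f^*\Theta$, so the second factor has a complex orientation. The square $\det(\cx)^{\otimes2}$ is canonically oriented. This yields (O2).

Hence $\mo_s$ orients the determinant line of every compact perturbation of $\del|_\X$, continuously in the perturbation, and $\wt\mo$ does the same for $\del|_{\wt\X}$. The regular part of the top stratum of $\N_{\nu,\wt\nu}$ thus has two orientations. For $\wt\nu=0$ the first is pulled back by $q$ from the orientation in (V3). For $\nu=0$ the second is pulled back by $\wt q$.

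\subsection{Comparing orientations}
The bundles $T$ and $E$ extend over the curves $C_t$ of Section \ref{S.cut}, using the duals of the logarithmic dualizing sheaves of $C_t$ and $\Si_{ts}$. By \eqref{neck}, $df_t:T\ra E$ is an isomorphism along the necks, including at the nodes of $C_0$. Let $\mathbf y^\pm$ be the $\ell=\ell(\la)$ nodes over $x^\pm$. For a Real bundle $F$ over this family, define
\[
\spe_F:\det(F|_C)\ra\det(F|_{\wt C}),
\]
up to a positive factor, by transport along the determinant line bundle to $t=0$, followed by the normalization sequence. The last term of that sequence is identified with $F|_{\mathbf y^+}$ and given the complex orientation.

\begin{lemma}\label{L.sign}
The map $\spe_E\otimes\spe_T$ takes the orientation given by $\mo_s$ to the one given by $\wt\mo$.
\end{lemma}

\begin{proof}
By \cite[Proposition 4.18]{GZ2}, normalizing one conjugate pair of nodes reverses (O1), when the smoothing parameter and the fiber of $\cx$ at one node of the pair have their complex orientations. The space $H^1(C_0,T)^\R$ is the logarithmic tangent space of the Deligne-Mumford space, and its subspace $T|_{\mathbf y^+}$ is spanned over $\cx$ by the vectors $\tau_i\partial_{\tau_i}$. So $\spe_T\otimes\spe_\cx$ multiplies (O1) by $(-1)^\ell$.

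The trivialization of $\wt f^*G$ given by $\wt\mo$ can be homotoped to descend to $C_0$, since $SL_3(\cx)$ is connected and no node is real. It then extends over the family, and by continuity it induces $\mo_s$ on $C$. So \eqref{twisted} commutes with $\spe$. The orientation of a square is preserved by $\spe$. For the remaining factor of \eqref{twisted}, the complex orientations correspond if the last term of the normalization sequence is oriented as $f_0^*\Theta|_{\mathbf y^+}\oplus f_0^*\Theta|_{\mathbf y^-}$. But $\spe$ orients it as $f_0^*\Theta|_{\mathbf y^+}\oplus f_0^*\ov\Theta|_{\mathbf y^-}$, which conjugates $\ell$ complex lines. So $\spe_E\otimes\spe_\cx$ multiplies (O2) by $(-1)^\ell$, and the two signs cancel.
\end{proof}

\begin{prop}\label{P.orient}
The two orientations of the regular part of the top stratum of $\N_{\nu,\wt\nu}$ agree.
\end{prop}

\begin{proof}
Represent a path of solutions in both charts of \S\ref{S.lin}. The complex structures in both slices are constant near $S$. So the two representatives differ on $S$ by a path of holomorphic embeddings, and their derivatives differ by an element of $df(\cH)$. Thus the derivative of the change of chart is $\Pi_{df}$. We compute its sign on determinant lines by deforming the pair $(df,\cL)$ to a holomorphic one.

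On a component $S'$ of $S$, the section $df$ of $T^\vee S$ over the boundary annuli has relative Euler number $\deg(f|_{S'})-\chi(S')\ge0$. Hence it extends from $S\setminus K$ to a smooth complex-linear map $a_1:TS\ra\cx$ which has a finite set $R$ of simple zeros and is holomorphic near them. Then $\cL_1=a_1\del a_1^{-1}$ is a smooth complex Cauchy-Riemann operator, equal to $\del$ off $K$, and it annihilates $a_1\cH$.

For $\theta\in[0,1]$ let $a_\theta=(1-\theta)df+\theta a_1$. Using Lemma \ref{L.slice}, define $\cL_\theta$ to be $(1-\theta)\cL+\theta\cL_1$ on $\X$ and zero on $a_\theta\cH$. The operator $v\mapsto\del(a_\theta v)$ on $\cH$ is compact, since it depends only on $v$ near $K$. So $\cL_\theta-\del$ is compact on all of $\A^0$. The determinant lines of $\cL_\theta|_\X$ and $\cL_\theta|_{\wt\X}$ are therefore oriented continuously in $\theta$, and $\Pi_{a_\theta}$ identifies them. The sign may thus be computed at $\theta=1$.

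Give $E$ the holomorphic structure defined by $\cL_1$ on $S$ and its conjugate on $\si S$. Extended by conjugation and by $df_t$, the map $a_1$ gives an exact sequence of sheaves
\[
0\ra T\ra E\ra E|_{R\cup\si R}\ra0
\]
on each $C_t$ and on $\wt C$. On each of these curves, consider the operator $(\xi,h)\mapsto\del\xi-a_1h$, with $h$ in a space representing $H^1(T)^\R$. By the long exact sequence it is onto, and evaluation at $R$ identifies its kernel with $\cx^R$. This identifies $\det(E)\otimes\det(T)$ with $\Lambda^{\rm top}_\R\cx^R$, continuously in $t$.

The identification is also compatible with passing from $C_0$ to $\wt C$. Indeed, $a_1$ maps the normalization sequence of $T$ to that of $E$, and on the last terms it is a complex-linear isomorphism $T|_{\mathbf y^+}\ra E|_{\mathbf y^+}$. These spaces have even real dimension, so no signs arise from reordering factors. Therefore $\spe_E\otimes\spe_T$ corresponds to the identity of $\cx^R$. So does $\Pi_{a_1}$, since it changes $\xi|_S$ by an element of $a_1\cH$, which vanishes on $R$. Lemma \ref{L.sign} finishes the proof.
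\end{proof}

\section{Proof of the RGW Splitting Theorem \ref{T.main}}\label{S.proof}

\subsection{The cobordism}
Assume that $\Si$ satisfies \eqref{marked}. Take the classes of Proposition \ref{P.local}, fix $\la$, and let $\wh\al=q^*\al_\la=\wt q^{\,*}\wt\al_\la\in H^b_c(\N_{0,0})$.

Suppose a family is open in one that is proper over the parameter space. By the continuity of \v Cech cohomology, a compactly supported class on its central fiber extends over a small ball, with support proper over the ball. Any two extensions agree over a smaller ball. This applies to $\al_\la$ and $\wt\al_\la$ and, by Lemma \ref{L.compact}, to $\wh\al$. Over a small ball, the extensions still correspond under \eqref{covers.nu}.

By Lemma \ref{L.transv} and the Sard-Smale theorem, this ball contains points $(\nu,0)$ and $(0,\wt\nu)$ over which all strata of $\N$ are regular, and a path between them transverse to all strata. Over the endpoints the nodal locus is closed and stratified by orbifolds of dimension at most $b-2$. So $H^b_c$ of each fiber equals that of its top stratum, and its elements can be integrated. By (V1), (V3) and \eqref{covers.nu},
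\begin{equation}\label{ends}
\int_{\N_{\nu,0}}\wh\al=|\Aut(\la)|\,\big\langle\al_\la,[M]^{\vir}\big\rangle,\qquad
\int_{\N_{0,\wt\nu}}\wh\al=\prod_i\la_i\cdot\big\langle\wt\al_\la,[\wt M_\la]^{\vir}\big\rangle.
\end{equation}
By Proposition \ref{P.orient}, both integrals may be taken with the orientation given by $\mo_s$.

Over the path, the top stratum is an oriented orbifold cobordism between the top strata at the ends. The nodal locus there has dimension at most $b-1$, so $\wh\al$ comes from a compactly supported class on this cobordism. By Stokes' theorem, the two integrals in \eqref{ends} are equal. Summing over $\la$ gives
\[
\int_{[M]^{\vir}}c_n(-\Ind L_s)=\sum_{\la\vdash d}\frac{\zeta(\la)}{|\Aut(\la)|^2}\int_{[\wt M_\la]^{\vir}}c_n(-\Ind\wt L).
\]
After division by $|\Aut(\vec\mu)|$ this is \eqref{split}.

\subsection{Unmarked rational components}\label{S.unmarked}
When \eqref{marked} fails, the VFC is defined in \cite[\S8.1]{GI2} by degenerating the target so that a pair of spheres bubbles off at conjugate points of an unmarked rational component. It is the pushforward of the VFCs for the normalization, summed over partitions $\eta$ with coefficients $\zeta(\eta)/|\Aut(\eta)|^2$. The bundle $L$ is trivial on the new spheres, and separating nodes of the domain changes $\Ind L$ only by a trivial bundle. So for such a degeneration \eqref{split} holds by definition.

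Let $\Si'$ be the normalized curve obtained from $\Si$ after enough bubbling to achieve \eqref{marked}, at points of $\Si^\circ$. Let $\wt\Si'$ be obtained from $\wt\Si$ by bubbling at the same points, with the same local change in the orientation data. Omitting $d$, $\vec\mu$, the bundles, the orientations and the Euler characteristics, we have
\[
RGW(\Si)=\sum_{\vec\eta}\zeta(\vec\eta)\,RGW(\Si')_{\vec\eta,\vec\eta}
=\sum_{\vec\eta,\la}\zeta(\vec\eta)\zeta(\la)\,RGW(\wt\Si')_{\vec\eta,\vec\eta,\la,\la}
=\sum_\la\zeta(\la)\,RGW(\wt\Si)_{\la,\la}.
\]
Here $\vec\eta$ has one partition for each pair of bubbles and $\zeta(\vec\eta)=\prod_i\zeta(\eta^i)$. The first equality is the definition, and the second is the case proved above. The third is the definition for the bubbles on unmarked components of $\wt\Si$, followed by the case proved above for the remaining bubbles. This completes the proof of Theorem \ref{T.main}.\qed

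\end{document}
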